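\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\IU}{\mathrm{IU}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title{Uniformly valid and efficient equivalence tests\\ for functional data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider tests for the equivalence of two mean functions. Dette and Kokot proved that the rejection probability of their maximum deviation test tends to $0$, $\alpha$ or $1$ at every fixed distribution in the interior of the null hypothesis, on its boundary or in the alternative. We show that this does not control the type I error, whose supremum over the null hypothesis can be arbitrarily close to $1$. We then construct tests with the same three limits that keep the level uniformly. We derive an upper bound for the weighted local power of all such tests and attain it, under a margin condition, without knowledge of the covariance or the extremal set. The margin condition cannot be omitted. The same method gives an efficient, uniformly valid enlargement of the intersection-union test, and the resulting gain in power can be arbitrarily close to $1$.
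\end{abstract}

\section{Introduction}

A regulator who accepts a test of bio-equivalence relies on one guarantee: a product outside the margins is approved with probability at most $\alpha$, whatever its other characteristics are. The intersection-union principle (Berger, 1982) provides this guarantee, and for a smooth scalar parameter Romano (2005) found asymptotically optimal tests. With several parameters the intersection-union test is conservative. Berger (1989) and Liu and Berger (1995) improved it uniformly for finitely many inequalities on a normal mean with known covariance, and Boulaguiem et al.\ (2024) studied finite sample adjustments of its level.

Fogarty and Small (2014) applied the intersection-union principle to functional data. Dette and Kokot (2021) proposed instead to estimate the maximum deviation from the margins and to bootstrap it on an estimate of the set of extremal points. Their main theorem states that this test is consistent and has limiting rejection probability exactly $\alpha$ at every boundary point. Telschow et al.\ (2023) obtained such tests under weaker assumptions. Heinrichs and Schumann (2026) use intersection-union and bootstrap tests for H\"older curves with two moments, and Bastian (2026) gives a self-normalized procedure for the reversed hypotheses. As far as we know, no test in this literature is shown to be both exact on the boundary and uniformly valid, and no sharp power bound is available when there are several extremal points. The distinction matters because the null hypothesis is not convex; see Fang and Santos (2019) for the role of convexity in local size control.

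This paper closes both gaps. Section \ref{sec2} introduces the model and shows that the bootstrap test is not uniformly valid. In Section \ref{sec3} we strengthen the theorem of Dette and Kokot in two steps. An explicit test has all the properties in their theorem, is uniformly valid, and is uniformly consistent at the parametric rate (Theorem \ref{thm1}). A second test is also efficient among exact and uniformly valid tests (Theorem \ref{thm2}, our main result). In Section \ref{sec4} we replace exactness by the requirement to reject whenever the intersection-union test does, and again obtain an efficient test. The proofs are in the appendix. Their key step is Lemma \ref{lem3}, which turns any test in the infinite dimensional limit experiment into a Lipschitz test that is valid for all mean vectors.

\section{The testing problem and existing procedures}\label{sec2}

Let $X_{11},\dots,X_{1m}$ and $X_{21},\dots,X_{2n}$ be independent i.i.d.\ samples in $C([0,1])$ with laws $P=(P_1,P_2)$, means $\mu_1,\mu_2$ and errors $e_i=X_{i1}-\mu_i$. Put $N=m+n$ and assume $m/N\to\tau\in(0,1)$. Given continuous margins $\kappa_l<\kappa_u$, equivalence means that $\theta=\mu_1-\mu_2$ satisfies $\kappa_l<\theta<\kappa_u$ everywhere. We fix $\alpha\in(0,1/2)$ and write $z=\Phi^{-1}(1-\alpha)$.

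To treat both margins at once, let $S=[0,1]\cup[2,3]$ and define, for $t\in[0,1]$,
\[
g(t)=\theta(t)-\kappa_u(t),\qquad g(t+2)=\kappa_l(t)-\theta(t),\qquad e_i(t+2)=-e_i(t).
\]
With $T=\max_S g$ the hypotheses are
\begin{equation}
H_0:T\ge0\qquad\text{versus}\qquad H_1:T<0 .
\end{equation}
We call $\cE=\{s:g(s)=T\}$ the \emph{extremal set}, and we call $P$ a \emph{boundary point} if $T=0$. Let $Z$ be the centred Gaussian process on $S$ with covariance
\[
k(s,t)=\tau^{-1}\E e_1(s)e_1(t)+(1-\tau)^{-1}\E e_2(s)e_2(t),\qquad\sigma^2(s)=k(s,s).
\]
The empirical versions of $g,T,\sigma$ (with $m/N$ in place of $\tau$) are $\hat g,\hat T,\hat\sigma$, and $Z_N=\sqrt N(\hat g-g)$.

Let $\|\cdot\|$ be the sup-norm and $\|f\|_\vartheta=\|f\|+\sup_{s\ne t}|f(s)-f(t)|/|s-t|^\vartheta$ the H\"older norm on $[0,1]$. Our model is the union $\cP$ of the increasing classes
\begin{equation}
\cP_K=\big\{P:\ \E\|e_i\|_{1/K}^{2+1/K}\le K,\ i=1,2\big\},\qquad K\in\mathbb N .
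\end{equation}
The means are arbitrary continuous functions. The model contains that of Dette and Kokot, who assume four moments and a H\"older exponent above $1/4$.

A test $\phi_N$ takes values in $[0,1]$, the probability of deciding for equivalence. It is \emph{uniformly valid} if, for every $K$,
\begin{equation}\label{valid}
\limsup_{N\to\infty}\ \sup\big\{\E_P\phi_N:\ P\in\cP_K,\ T\ge0,\ \max\nolimits_{\cE}\sigma\ge1/K\big\}\le\alpha .
\end{equation}
The intersection-union test
\[
\phi_N^{\IU}=\ind\{\sqrt N\hat g(s)+z\hat\sigma(s)<0\text{ for all }s\in S\}
\]
is the test of Fogarty and Small (2014) with normal quantiles. It is uniformly valid, but in general conservative on the boundary. Dette and Kokot (2021) reject if $\sqrt N\hat T$ is below a bootstrap estimate of the $\alpha$-quantile of $\max_\cE Z$, where $\cE$ is estimated by $\{\hat g\ge\hat T-c\log N/\sqrt N\}$. The conclusion of their main result (Theorem 3.1 of the arXiv version) is that, for each fixed $P$,
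\begin{equation}\label{DK}
\lim_{N\to\infty}\E_P\phi_N=\begin{cases}0,&T>0,\\ \alpha,&T=0,\\ 1,&T<0.\end{cases}
\end{equation}
Here the number of bootstrap replications also tends to infinity. We call a test \emph{exact} at a boundary point $P$ if $\E_P\phi_N\to\alpha$.

\begin{example}
The bootstrap test does not satisfy \eqref{valid}. Let $\kappa_u=-\kappa_l\equiv1$, and let the errors be Brownian motions, scaled so that $Z$ is a standard Brownian motion on $[0,1]$. For $a>0$ and $t_0\in(0,1]$ the functions $\theta_N(t)=1-a|t-t_0|/\sqrt N$ belong to the null hypothesis. The estimated extremal set equals $[0,1]$ with probability tending to one, and the bootstrap process does not depend on the means. Hence the critical value converges to the $\alpha$-quantile $x_\alpha=\Phi^{-1}((1+\alpha)/2)$ of $\max_{[0,1]}Z$. The lower limit of the rejection probability is therefore at least
\[
\P\Big(\max_{t\in[0,1]}\{Z(t)-a|t-t_0|\}<x_\alpha\Big)\longrightarrow\Phi\big(x_\alpha/\sqrt{t_0}\big)\qquad(a\to\infty).
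\]
For $t_0=1$ this is $(1+\alpha)/2$, that is, $52.5\%$ at nominal level $5\%$. It tends to $1$ as $t_0\to0$.
\end{example}

\section{Exact and uniformly valid tests}\label{sec3}

We use the first $\lceil\sqrt m\rceil$ and $\lceil\sqrt n\rceil$ observations as a \emph{pilot sample}. Let $\tilde g,\tilde k,\tilde\sigma$ be the estimates computed from it (again with $m/N$ in place of $\tau$). Given the pilot sample, $\tilde Z$ is a centred Gaussian process with covariance $\tilde k$, and $\tilde\E$ denotes conditional expectation. We estimate $\cE$ by
\[
\tilde\cE=\{s\in S:\tilde g(s)\ge\max\nolimits_S\tilde g-2b\},\qquad b=N^{-1/8}.
\]

\subsection{An explicit test}

Fix an integer $M$ with $(1+2M^2)2^{-M}\le\alpha$; for $\alpha=0.05$ one can take $M=13$. Split the observations outside the pilot sample into $M$ batches, all with the same two sample sizes, discarding fewer than $M$ curves per group. Let $\hat T^{(i)}$ be the estimate of $T$ from batch $i$, let $\zeta_1,\dots,\zeta_M$ be independent standard normal variables, and put
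\[
I_i=\ind\big\{\sqrt{N/M}\,\hat T^{(i)}<\zeta_i\big\},\qquad\hat p=\tilde\E\,\Phi\big(-\max\nolimits_{\tilde\cE}\tilde Z\big)\le1/2 .
\]
Under the null hypothesis the success probability of $I_i$ is asymptotically at most $1/2$. Kuchibhotla et al.\ (2024) use batches and such a median bound to construct confidence sets. Here we also use that $\hat p$ estimates the success probability at a fixed boundary point, and we arrange that the power function has its maximum over $[0,1/2]$ at $\hat p$. Define
\[
G(x,y)=\hat p^M+M\hat p^{M-1}(x-\hat p)+\tbinom M2 2^{2-M}(x-\hat p)(y-\hat p),
\]
let $\bar G$ be the average of $G(I_i,I_j)$ over all $i\ne j$, and set
\begin{equation}\label{batch}
\phi_N^0=\Big\{\alpha+(1-\alpha)\frac{I_1\cdots I_M-\bar G}{1-G(1,1)}\Big\}\,\ind\{\sqrt N\hat T\le\log N\}.
\end{equation}

\begin{theorem}\label{thm1}
The statistic $\phi_N^0$ takes values in $[0,1]$ and has the following properties.
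\begin{itemize}
\item[(a)] For every $K$, $\ \limsup_N\sup\{\E_P\phi_N^0:P\in\cP_K,\ T\ge0\}\le\alpha$.
\item[(b)] The limits \eqref{DK} hold for every $P\in\cP$.
\item[(c)] For every $K$, $\ \lim_{a\to\infty}\liminf_N\inf\{\E_P\phi_N^0:P\in\cP_K,\ T\le-a/\sqrt N\}=1$.
\end{itemize}
\end{theorem}

No condition on $\sigma$ or $\cE$ is needed. However, \eqref{batch} relies heavily on randomization and in general wastes power. We now determine how much power is available.

\subsection{An efficient test}\label{sec32}

Fix a boundary point $P$, and let $H\subset C(\cE)$ be the reproducing kernel Hilbert space of $k$ restricted to $\cE$. Each $h\in H$ has the form $h(s)=\E Z(s)\xi_h$ for a unique $\xi_h$ in the closed linear span of $\{Z(s):s\in\cE\}$, and $\|h\|_H^2=\E\xi_h^2$. The map $Z(s)\mapsto(e_1(s)/\tau,-e_2(s)/(1-\tau))$ extends linearly and continuously to this span. Let $(v_1,v_2)\in L^2(P_1)\times L^2(P_2)$ be the image of $\xi_h$, and let $v_{i,N}$ be $v_i\ind\{|v_i|\le N^{1/4}\}$ minus its mean. For $N\ge16$ we define $P_{N,h}$ as the pair of laws
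\[
(1+v_{i,N}/\sqrt N)\,dP_i,\qquad i=1,2 .
\]
To first order, this contiguous perturbation changes $g$ by $h/\sqrt N$ on $\cE$.

We call $P$ \emph{regular} if the constant function $1$ belongs to $H$. This holds, for example, if $\cE$ is finite and the covariance matrix on $\cE$ is nonsingular. If only one margin is touched, it also holds for curves with an independent random intercept and for the $B$-spline errors in the simulations of Dette and Kokot. At a regular point, $P_{N,-\delta}$ is an alternative with $\sqrt NT\to-\delta$ for each constant $\delta>0$. We fix a probability measure $\pi$ on $(0,\infty)$, possibly a point mass, and define the \emph{weighted local power}
\[
\Pi_N(\phi_N)=\int\E_{P_{N,-\delta}}\phi_N\,d\pi(\delta).
\]
Let $\Psi$ be the set of Borel functions $\psi:C(\cE)\to[0,1]$ with $\E\psi(h+Z)\le\alpha$ for all $h\in H$ such that $\max h\ge0$. Put
\begin{equation}\label{envelope}
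\Psi^\ex=\{\psi\in\Psi:\E\psi(Z)=\alpha\},\qquad\beta^\ex=\sup_{\psi\in\Psi^\ex}\int\E\psi(Z-\delta)\,d\pi(\delta).
\end{equation}

For the construction of the test, choose a continuous, strictly increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$, and define
\[
\cR_\omega=\big\{f\in C(S):\ \max f-f(s)\ge\omega\big(\operatorname{dist}(s,\operatorname{argmax}f)\big)\text{ for all }s\big\}.
\]
This margin condition places no restriction on the shape of the extremal set, and every continuous function satisfies it for some $\omega$. Choose integers $D=D_N\to\infty$ with
\[
D\le N,\qquad\omega(1/D)\ge4b,\qquad D\,|m/N-\tau|\le1,
\]
and put $L=\log D$ and $\lambda=1/\log L$. Divide $S$ into $2D$ closed cells of length $1/D$ with midpoints $s_j$. Let $J$ index the cells that meet $\tilde\cE$, and define $Y=(Y_j)_{j\in J}$ by
\[
Y_j=\sqrt N\max\{\hat g(s):|s-s_j|\le2/D\}.
\]
For $\psi:\R^J\to[0,1]$ and $h\in\R^J$ write $\tilde\beta_\psi(h)=\tilde\E\psi\big(h+(\tilde Z(s_j))_{j\in J}\big)$. Over the functions $\psi$ that are $L$-Lipschitz for the maximum norm, consider the linear program
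\begin{equation}\label{LP}
\text{maximize }\int\tilde\beta_\psi(-\delta)\,d\pi(\delta)\quad\text{subject to}\quad\tilde\beta_\psi(h)\le\alpha+\lambda\ \text{ whenever }\max_jh_j\ge0 .
\end{equation}
Let $\hat\psi^\ex$ be a solution under the additional constraint $\tilde\beta_\psi(0)\ge\alpha-\lambda$. If the sup-distance of $\tilde g$ from $\cR_\omega$ exceeds $b$, we set $\phi_N^\ex=\phi_N^0$. Otherwise we set
\begin{equation}\label{extest}
\phi_N^\ex=\ind\{\sqrt N\hat T<-\log N\}+\hat\psi^\ex(Y)\,\ind\{|\sqrt N\hat T|\le\log N\}.
\end{equation}

\begin{theorem}\label{thm2}\leavevmode
\begin{itemize}
\item[(a)] For every $K$, $\ \limsup_N\sup\{\E_P\phi_N^\ex:P\in\cP_K,\ T\ge0\}\le\alpha$.
\item[(b)] The test $\phi_N^\ex$ satisfies \eqref{DK} for every $P\in\cP$.
\item[(c)] Let $P\in\cP$ be a regular boundary point. Every uniformly valid test $\phi_N$ that is exact at $P$ satisfies $\limsup_N\Pi_N(\phi_N)\le\beta^\ex$. If $g\in\cR_\omega$, then
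\[
\lim_{N\to\infty}\Pi_N(\phi_N^\ex)=\beta^\ex .
\]
\end{itemize}
\end{theorem}

The margin condition enters only in the last statement, and it cannot be dropped there.

\begin{proposition}\label{prop1}
Let $\kappa_u=-\kappa_l\equiv1$. No uniformly valid test that satisfies \eqref{DK} on $\cP$ has $\Pi_N(\phi_N)\to\beta^\ex$ at all regular boundary points.
\end{proposition}

\begin{rem}\leavevmode
\begin{itemize}
\item[(a)] If $\cE=\{s\}$, the Neyman--Pearson lemma gives $\beta^\ex=\int\Phi(\delta/\sigma(s)-z)\,d\pi(\delta)$. This is also the local power of the bootstrap test, so uniform validity costs nothing in this case. For general $\cE$, Theorem \ref{thm1}(c) shows that $\beta^\ex\to1$ when the mass of $\pi$ moves to infinity.
\item[(b)] Maximizing weighted power in a limit problem is an established approach; see M\"uller (2011) and Elliott et al.\ (2015). The additional difficulty here is that the limit problem is infinite dimensional, its index set is unknown, and the level must also hold for perturbations of the mean that are unbounded or lie outside $H$.
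\item[(c)] Theorem \ref{thm2} identifies what is asymptotically attainable. The program \eqref{LP} is large and its tolerances decrease slowly, and we make no claim about finite sample performance. We do not treat dependent data or variance functions.
\end{itemize}
\end{rem}

\section{Efficient enlargement of the intersection-union test}\label{sec4}

Instead of exactness, one may ask that a test never does worse than $\phi_N^\IU$. At a regular boundary point define
\[
A=\{y\in C(\cE):y+z\sigma<0\text{ on }\cE\},\qquad\Psi^\dom=\{\psi\in\Psi:\psi=1\text{ on }A\},
\]
and let $\beta^\dom$ be the supremum in \eqref{envelope} over $\Psi^\dom$. Let $\hat\psi^\dom$ solve \eqref{LP} under the additional constraint
\begin{equation}\label{domcon}
\psi(y)=1\quad\text{whenever }y_j+z\tilde\sigma(s_j)\le0\text{ for all }j\in J .
\end{equation}
If this program is infeasible, put $\hat\psi^\dom=0$. The test is
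\[
\phi_N^\dom=\max\big\{\phi_N^\IU,\ \hat\psi^\dom(Y)\,\ind\{\sqrt N\hat T\le\log N\}\big\}.
\]

\begin{theorem}\label{thm3}
The test $\phi_N^\dom\ge\phi_N^\IU$ is uniformly valid. At a regular boundary point $P\in\cP$ the following statements hold.
\begin{itemize}
\item[(a)] Every uniformly valid test $\phi_N\ge\phi_N^\IU$ satisfies $\limsup_N\Pi_N(\phi_N)\le\beta^\dom$. If $g\in\cR_\omega$, then $\Pi_N(\phi_N^\dom)\to\beta^\dom$.
\item[(b)] Let $p=\lim_N\E_P\phi_N^\IU=\P(Z\in A)$. If $p<\alpha$, then $\beta^\dom>\lim_N\Pi_N(\phi_N^\IU)$.
\item[(c)] If $0<\alpha-p<z^2p^2$, then no uniformly valid test $\phi_N\ge\phi_N^\IU$ is exact at $P$.
\end{itemize}
\end{theorem}

By (b), the improvement is strict whenever the intersection-union test is conservative. By (c), Theorems \ref{thm2} and \ref{thm3} cannot be combined in a single test. Like the tests of Berger (1989), our tests may reject when the estimate lies outside the margins; see Perlman and Wu (1999) for a critique of such rules. For functional data, however, the gain can be very large.

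\begin{example}\label{ex2}
Let $\kappa_u=-\kappa_l\equiv1$, $\theta\equiv1$ and $\omega(2)\le2$. Take Gaussian errors with $Z(t)=\xi_0+\langle a(t),\xi\rangle$ on $[0,1]$, where $(\xi_0,\xi)$ is standard normal in $\R^{1+d}$ and $a$ is a H\"older continuous Peano curve onto the unit sphere of $\R^d$. Let $\pi$ be the point mass at $\delta=d^{2/5}$. We show in Section \ref{secA5} that
\[
\lim_{d\to\infty}\lim_{N\to\infty}\Pi_N(\phi_N^\IU)=0,\qquad\lim_{d\to\infty}\lim_{N\to\infty}\Pi_N(\phi_N^\dom)=1 .
\]
\end{example}

\appendix
\section{Appendix: proofs}

\subsection{Uniform approximations}

Let $\osc(f,r)=\sup_{|s-t|\le r}|f(s)-f(t)|$. For random elements of $C(S)$, let $d_{BL}(U,V)$ be the supremum of $|\E F(U)-\E F(V)|$ over all $1$-Lipschitz $F:C(S)\to[0,1]$; for $\tilde Z$ we use the conditional law. Let $Z_N'$ be $Z_N$ with the summands of the pilot sample omitted, and let $Z_N^{(1)}=\sqrt{N/M}(\hat g^{(1)}-g)$ be the process of the first batch. Put $\rho_N=N^{-1}+|m/N-\tau|$, so that $\rho_N\le2/D$. The constants $C<\infty$ and $c\in(0,1/2]$ may change from line to line.

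\begin{lemma}\label{lem1}
For each $K$ the following bounds hold for large $N$, uniformly on $\cP_K$.
\begin{itemize}
\item[(i)] $\E\|U\|\le C$ and $\E\osc(U,r)\le Cr^c$ for $r<1$ and $U\in\{Z,Z_N,Z_N',Z_N^{(1)},\tilde Z\}$. Moreover, $\E\|\tilde g-g\|+\E\|Z_N-Z_N'\|\le CN^{-1/4}$.
\item[(ii)] $d_{BL}(Z_N',Z)+d_{BL}(Z_N^{(1)},Z)+\E d_{BL}(\tilde Z,Z)+\E\|\hat\sigma-\sigma\|+\E\|\tilde\sigma-\sigma\|\le C\rho_N^c$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Consider a normalized sum of $l$ errors $e_{ij}$ with Rademacher or Gaussian multipliers. Given the data, it is sub-Gaussian on $[0,1]$ for the metric
\[
\Big(l^{-1}\sum\nolimits_j\|e_{ij}\|_{1/K}^2\Big)^{1/2}|s-t|^{1/K},
\]
and the random factor has bounded expectation. Symmetrization and Dudley's entropy bound (van der Vaart and Wellner, 1996, Lemma 2.3.1 and Corollary 2.2.8) give the first two bounds for all the sums. They also apply to $\tilde Z$, which is a Gaussian multiplier sum of empirically centred errors, and directly to $Z$. The last bound follows because the pilot sample has size of order $\sqrt N$.

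(ii) The products $e_i(s)e_i(t)$ have bounded moments of order $1+1/(2K)$. By the von Bahr--Esseen inequality, both covariance estimates therefore have mean absolute error at most $C\rho_N^c$ at each pair $(s,t)$. The covariances of $Z_N'$ and $Z_N^{(1)}$ are also within $C\rho_N^c$ of $k$.

Take a grid of mesh $1/\ell$ in $S$. The functions $\sigma,\hat\sigma,\tilde\sigma$ have H\"older constants with bounded expectation, so the last two terms in (ii) are at most $C(\ell^{-c}+\ell\rho_N^c)$. For the other terms, replace each process by its linear interpolation on the grid, and convolve the resulting function of $2\ell+2$ variables with $N(0,\ell^{-2}\mathrm{Id})$. By (i) this changes $\E F$ by at most $C\ell^{-c}$ (in mean, for $\tilde Z$). The partial derivatives of the smoothed function up to order three are bounded by $C\ell^3$. Lindeberg's replacement of the summands by Gaussian ones then costs at most $C\ell^CN^{-1/(2K)}$. Interpolating between two Gaussian vectors costs at most $C\ell^C$ times the sum of the absolute differences of their covariances. The total is $C(\ell^{-c}+\ell^C\rho_N^c)$, and we take for $\ell$ a small power of $1/\rho_N$.
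\end{proof}

We record three consequences. First, the event $\Omega_N=\{\|\tilde g-g\|\le b\}$ has probability tending to one uniformly on $\cP_K$, and
\begin{equation}\label{sets}
\cE\subset\tilde\cE\subset\{g\ge T-4b\}\qquad\text{on }\Omega_N .
\end{equation}
Second, if $g\in\cR_\omega$, then \eqref{sets} and $\omega(1/D)\ge4b$ give
\begin{equation}\label{near}
\operatorname{dist}(s_j,\cE)\le2/D\quad\text{for all }j\in J\qquad\text{on }\Omega_N .
\end{equation}
Third, if $T=0$, $a_N\to\infty$ and $U_N$ converges weakly in $C(S)$, then
\begin{equation}\label{loc}
\max\nolimits_S(a_Ng+U_N)=\max\nolimits_\cE U_N+o_\P(1),
\end{equation}
because the maximizer lies in the set $\{g\ge-2\|U_N\|/a_N\}$, which shrinks to $\cE$.

\begin{lemma}\label{lem2}
Let $\hat\psi:\R^J\to[0,1]$ be $L$-Lipschitz and depend only on the pilot sample. Put $h_j^P=\sqrt N\max\{g(s):|s-s_j|\le2/D\}$. Then, for every $K$,
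\[
\sup_{P\in\cP_K}\E_P\big|\tilde\E\hat\psi(Y)-\tilde\beta_{\hat\psi}(h^P)\big|\le CLD^{-c}\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
We have $|Y_j-h_j^P-Z_N'(s_j)|\le\osc(Z_N,2/D)+\|Z_N-Z_N'\|$. The process $Z_N'$ is independent of the pilot sample, so replacing it by $\tilde Z$ changes the conditional expectation by at most $L\{d_{BL}(Z_N',Z)+d_{BL}(\tilde Z,Z)\}$. Now apply Lemma \ref{lem1}.
\end{proof}

The lemma applies to $\hat\psi^\ex$ and $\hat\psi^\dom$. Indeed, for fixed $J$ the $L$-Lipschitz tests form a compact metric space under locally uniform convergence. The objective is continuous, and the constraints are closed, jointly in $\psi$ and the covariance matrix. Hence a Borel measurable maximizer exists whenever the program is feasible (Brown and Purves, 1973). For $\hat\psi^\ex$ the constant $\alpha$ is feasible.

\subsection{Proof of Theorem \ref{thm1}}

Since $0\le\hat p\le1/2$, we have $|G|\le2^{-M}\{1+2M+2M(M-1)\}\le\alpha$ on $[0,1]^2$. The expression in braces in \eqref{batch} thus equals $1$ if all $I_i=1$, and lies in $[0,2\alpha]$ otherwise.

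The $I_i$ are i.i.d.\ and independent of the pilot sample, with success probability $p_N=\E\Phi(-\sqrt{N/M}\,\hat T^{(1)})$. The conditional expectation of the expression in braces is $Q(p_N)$, where
\[
Q(x)=\alpha+(1-\alpha)\frac{x^M-G(x,x)}{1-G(1,1)} .
\]
Taylor's formula at $\hat p$ gives $Q\le\alpha$ on $[0,1/2]$ and $Q(\hat p)=\alpha$. As the mean of a $[0,1]$-valued function of $M$ Bernoulli variables, $Q$ is $M$-Lipschitz. Also $Q(x)\ge x^M$.

If $T\ge0$ and $s\in\cE$, Lemma \ref{lem1} gives $p_N\le\E\Phi(-Z_N^{(1)}(s))\le1/2+C\rho_N^c$. Hence, for every value of the pilot sample,
\begin{equation}\label{condlevel}
\tilde\E\phi_N^0\le Q(p_N)\le\alpha+C\rho_N^c ,
\end{equation}
which proves (a).

We have $\sqrt N|\hat T-T|\le\|Z_N\|$. So the indicator in \eqref{batch} tends to $0$ in probability if $T>0$, and to $1$ uniformly over $P\in\cP_K$ with $T\le0$. If $T\le-a/\sqrt N$, then $p_N\ge\E\Phi(a/\sqrt M-\|Z_N^{(1)}\|)$, which tends to $1$ uniformly as $a\to\infty$. This proves (c), and (b) for $T\ne0$.

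If $T=0$, then $p_N\to p_0=\E\Phi(-\max_\cE Z)$ by \eqref{loc}. Moreover $\hat p\to p_0$ in probability by \eqref{sets} and Lemma \ref{lem1}. Therefore $|Q(p_N)-\alpha|\le M|p_N-\hat p|\to0$ in probability, which completes the proof of (b). \hfill$\Box$

\subsection{The limit experiment}

In this subsection $P$ is a fixed regular boundary point, and constants may depend on $P$. Note that $\sigma\ge1/\|1\|_H$ on $\cE$. By the Cameron--Martin theorem, the law of $h+Z$ on $C(\cE)$ has density $\exp(\xi_h-\|h\|_H^2/2)$ with respect to that of $Z$. In particular, for every test $\psi$,
\begin{equation}\label{TV}
|\E\psi(h+Z)-\E\psi(h'+Z)|\le\|h-h'\|_H\qquad(h,h'\in H).
\end{equation}

The densities defining $P_{N,h}$ are $1+O(N^{-1/4})$ uniformly. So these laws lie in a fixed class $\cP_{K'}$, and their variance functions converge uniformly to $\sigma^2$. The function $\bar h(s)=\E Z(s)\xi_h$ is a H\"older continuous extension of $h$ to $S$, and the function $g_{N,h}$ belonging to $P_{N,h}$ satisfies
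\begin{equation}\label{shift}
\sqrt N(g_{N,h}-g)=\E e_1v_{1,N}-\E e_2v_{2,N}=\bar h+O(N^{-c})
\end{equation}
uniformly on $S$. The truncation error is bounded here by H\"older's inequality, using $\|e_i\|\in L^{2+1/K}$, $v_i\in L^2$ and $\P(|v_i|>N^{1/4})\le CN^{-1/2}$.

\begin{lemma}\label{lemrep}
Let $\phi_N$ be uniformly valid. Every subsequence has a further subsequence and a test $\psi\in\Psi$ such that
\[
\E_{P_{N,h}}\phi_N\to\E\psi(h+Z)\quad(h\in H),\qquad\E_P\phi_NZ_N(s)\to\E\psi(Z)Z(s)\quad(s\in\cE).
\]
If $\phi_N$ is exact at $P$, then $\psi\in\Psi^\ex$. If $\phi_N\ge\phi_N^\IU$, then $\psi$ can be chosen in $\Psi^\dom$.
\end{lemma}

\begin{proof}
This is Le Cam's classical argument. Choose the subsequence so that $(\phi_N,Z_N)$ converges weakly under $P$ to some $(\phi,Z)$, and let $\psi$ be the conditional expectation of $\phi$ given $Z|_\cE$. The perturbations are differentiable in quadratic mean with scores $v_i$. So the log-likelihood ratio of $P_{N,h}$ to $P$ is
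\[
N^{-1/2}\sum\nolimits_{i,j}v_i(X_{ij})-\|h\|_H^2/2+o_\P(1),
\]
and the first term converges jointly with $Z_N$ to $\xi_h$, which is a function of $Z|_\cE$. Le Cam's third lemma (van der Vaart, 1998, Theorem 6.6) gives the first limit. Uniform integrability gives the second.

If $\max h>0$, then by \eqref{shift} the laws $P_{N,h}$ eventually belong to the null hypothesis. Their extremal points approach $\cE$, so the variance condition in \eqref{valid} holds for a large $K$. Thus $\E\psi(h+Z)\le\alpha$. Adding small constants to $h$ and using \eqref{TV} extends this to $\max h=0$. Exactness gives $\E\psi(Z)=\alpha$.

Finally, $\max_S(\sqrt N\hat g+z\hat\sigma)=\max_\cE(Z_N+z\sigma)+o_\P(1)$ by \eqref{loc}. If $\phi_N\ge\phi_N^\IU$, the portmanteau theorem shows that the open event $\{\phi<1,\ Z\in A\}$ has probability zero. We may then modify $\psi$ on a null set.
\end{proof}

The variable $\max_\cE(Z+z\sigma)$ has no atoms, since all translates of its law are equivalent. The same argument therefore gives
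\begin{equation}\label{IUpower}
\E_{P_{N,h}}\phi_N^\IU\to\P(h+Z\in A)\qquad(h\in H).
\end{equation}

The next lemma provides the converse of Lemma \ref{lemrep}. The idea is to draw a curve from the conditional law of $Z$ given noisy values at a few points, and to apply $\psi$ to this curve only if it is close to the data.

\begin{lemma}\label{lem3}
Let $\psi\in\Psi$. There are $\gamma\in(0,1)$ and $C$ such that the following holds for all large integers $q$, with $\varepsilon=q^{-\gamma}$. Let $(u_j)_{j\in J}$ be any finite family in $\cE$ such that each point of $\cE$ is within $1/q$ of some $u_j$, and put $W=(Z(u_j))_{j\in J}$. Then there is a $q^2$-Lipschitz function $\psi_q:\R^J\to[0,1]$ with these properties:
\begin{itemize}
\item[(i)] $\E\psi_q(h+W)\le\alpha+C\varepsilon$ for all $h\in\R^J$ with $\max_jh_j\ge0$;
\item[(ii)] $\E\psi_q(W-\delta)\ge\E\psi(Z-\delta)-C\varepsilon-\delta\eta_q$ for all $\delta\ge0$, where $\eta_q\to0$ does not depend on $(u_j)$;
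\item[(iii)] if $\psi\in\Psi^\dom$, then $\psi_q(y)=1$ whenever $y_j+z\sigma(u_j)\le\varepsilon$ for all $j$.
\end{itemize}
\end{lemma}

\begin{proof}
All processes in this proof are restricted to $\cE$.

\emph{Step 1: a coupling.} Choose $J_0\subset J$ with $|J_0|\le2q$ such that each point of $\cE$ is within $2/q$ of some $u_j$ with $j\in J_0$. Let $\zeta$ be an independent standard normal vector in $\R^{J_0}$ and put $V=W_{J_0}+\zeta/q$. Then $\E[Z\mid V]=\Lambda V$ for the linear map $\Lambda:\R^{J_0}\to H$ given by
\[
\Lambda v=k(\cdot,u_{J_0})\big\{k(u_{J_0},u_{J_0})+q^{-2}\mathrm{Id}\big\}^{-1}v .
\]
Let $R$ be independent of $(Z,\zeta)$ with the law of $Z-\Lambda V$, and put $Z^\circ=\Lambda V+R$. Then $(Z^\circ,V)$ has the same law as $(Z,V)$. Both processes are close to $V$ at the points $u_j$, $j\in J_0$, and so
\[
\E\|Z^\circ-Z\|\le2\E\osc(Z,2/q)+2\E\max\nolimits_j|\zeta_j|/q\le Cq^{-c}.
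\]
On $C(\cE)\times\R^J$ define the seminorm
\[
\Delta(f,y)=\max\{|f(s)-y_j|:\ s\in\cE,\ j\in J,\ |s-u_j|\le1/q\}.
\]
Then $\E\Delta(Z^\circ,W)\le Cq^{-c}$. Since $\operatorname{Var}(Z(s)-Z(t))\le C|s-t|^{2c}$, we also have
\[
|\sigma(s)-\sigma(t)|\le C|s-t|^c,\qquad|f(s)-f(t)|\le C\|f\|_H|s-t|^c\quad(f\in H).
\]
Take $\gamma=c/3$. For large $q$ we obtain $z\osc(\sigma,1/q)\le\varepsilon$ and $\E\Delta(Z^\circ,W)\le\varepsilon^2$. The event $\mathcal G=\{\Delta(Z^\circ,W)\le\varepsilon\}$ thus has probability at least $1-\varepsilon$.

\emph{Step 2: the test.} Let $\chi(x)=\min\{1,(2-x/\varepsilon)_+\}$ and $F_y=\Lambda(y_{J_0}+\zeta/q)+R$. Define
\[
\psi'(y)=\E\big[\psi(F_y-8\varepsilon)\,\chi(\Delta(F_y,y))\big],\qquad\psi_q=\max\{\psi',\iota\},
\]
where $\iota(y)=\chi(\max_j\{y_j+z\sigma(u_j)\})$ if $\psi\in\Psi^\dom$, and $\iota=0$ otherwise. Property (iii) is immediate. The total variation distance between the laws of $F_y$ and $F_{y'}$ is at most $q\sqrt{2q}\,\|y-y'\|$, and $\chi$ is $1/\varepsilon$-Lipschitz. So $\psi_q$ has Lipschitz constant at most $q\sqrt{2q}+q^\gamma\le q^2$. For $y=h+W$ we have $F_y=f+Z^\circ$ with $f=\Lambda h_{J_0}\in H$.

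\emph{Step 3: proof of (i).} Let $h_{j^*}\ge0$ and $y=h+W$. Suppose first that $\Delta(f,h)>3\varepsilon$. On $\mathcal G$ we then have $\Delta(F_y,y)>2\varepsilon$, so $\E\psi'(y)\le\varepsilon$. Moreover,
\[
\E\iota(y)\le\P\big(W_{j^*}+z\sigma(u_{j^*})<2\varepsilon\big)\le\alpha+2\varepsilon\|1\|_H ,
\]
and (i) follows.

Suppose now that $\Delta(f,h)\le3\varepsilon$. Then $\max(f+3\varepsilon)\ge0$, and $\Delta(F_y,y)\le4\varepsilon$ on $\mathcal G$. If $\mathcal G$ occurs and $\iota(y)>0$, then for every $s\in\cE$ and a $j$ with $|s-u_j|\le1/q$,
\[
F_y(s)\le y_j+4\varepsilon<-z\sigma(u_j)+6\varepsilon\le-z\sigma(s)+7\varepsilon .
\]
In this case $F_y-8\varepsilon\in A$ and $\psi(F_y-8\varepsilon)=1$. Jensen's inequality and \eqref{TV} now give
\begin{align*}
\E\psi_q(y)&\le\E\max\{\psi(F_y-8\varepsilon),\iota(y)\}\le\E\psi(f-8\varepsilon+Z)+\varepsilon\\
&\le\E\psi(f+3\varepsilon+Z)+11\varepsilon\|1\|_H+\varepsilon\le\alpha+C\varepsilon .
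\end{align*}

\emph{Step 4: proof of (ii).} By the ridge regression formula, $f_1=\Lambda1$ minimizes
\[
\|f\|_H^2+q^2\sum\nolimits_{j\in J_0}(f(u_j)-1)^2
\]
over $f\in H$. Comparison with $f=1$ gives $\|f_1\|_H\le\|1\|_H$ and $|f_1(u_j)-1|\le\|1\|_H/q$ for $j\in J_0$. Hence $\|f_1-1\|\le Cq^{-c}\le\varepsilon^2$. Along any sequence of families with $q\to\infty$, therefore, $f_1\to1$ weakly in $H$, and the norm bound makes the convergence strong. So $\|f_1-1\|_H\to0$ uniformly in the family.

For $y=W-\delta$ we have $f=-\delta f_1$ and $\E\Delta(F_y,y)\le(1+\delta)\varepsilon^2$. Markov's inequality and \eqref{TV} yield
\[
\E\psi_q(y)\ge\E\psi(Z-\delta)-\delta\|f_1-1\|_H-8\varepsilon\|1\|_H-(1+\delta)\varepsilon .\qedhere
\]
\end{proof}

The last lemma rests on a differentiability argument of the type used by Hirano and Porter (2012).

\begin{lemma}\label{lem4}
Suppose that $Z(t)$ and $Z(t')$ are linearly independent for some $t,t'\in\cE$. Then $\E\psi(Z)Z(s)=0$ for all $\psi\in\Psi^\ex$ and $s\in\cE$.
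\end{lemma}

\begin{proof}
If $h(t)=0$, the function $x\mapsto\E\psi(xh+Z)$ is at most $\alpha$ on $\R$ and equals $\alpha$ at $x=0$. So its derivative $\E\psi(Z)\xi_h$ at $0$ vanishes. The same holds if $h(t')=0$. These two distinct hyperplanes span $H$, and we may take $h=k(\cdot,s)$.
\end{proof}

\subsection{Proofs of the results in Section \ref{sec32}}

\noindent\textbf{Proof of Theorem \ref{thm2}.}
(a) The choice between $\phi_N^0$ and \eqref{extest} depends only on the pilot sample. In the first case we use \eqref{condlevel}. In the second case, if $T\ge0$, the first term of \eqref{extest} has expectation at most $\P(\|Z_N\|>\log N)$, which tends to $0$ uniformly. On $\Omega_N$ the cells meeting $\cE$ belong to $J$, so $\max_jh_j^P\ge0$ and $\tilde\beta_{\hat\psi^\ex}(h^P)\le\alpha+\lambda$. Lemma \ref{lem2} gives the claim.

(b) For $T\ne0$, both $\phi_N^0$ and \eqref{extest} converge in probability to the required limit. Let $T=0$. The set $\cR_\omega$ is closed: if $f_l\to f$ uniformly, then
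\[
\liminf\nolimits_l\operatorname{dist}(s,\operatorname{argmax}f_l)\ge\operatorname{dist}(s,\operatorname{argmax}f),
\]
and the defining inequality passes to the limit. If $g\notin\cR_\omega$, we therefore have $\phi_N^\ex=\phi_N^0$ with probability tending to one, and Theorem \ref{thm1} applies. If $g\in\cR_\omega$, then on $\Omega_N$ the test is \eqref{extest}, and $h^P=0$ by \eqref{near}. The constraints give $|\tilde\beta_{\hat\psi^\ex}(0)-\alpha|\le\lambda$. Since $\sqrt N\hat T=O_\P(1)$, Lemma \ref{lem2} shows that $\E_P\phi_N^\ex\to\alpha$.

(c) The upper bound follows from Lemma \ref{lemrep} and bounded convergence. For its attainment, let $g\in\cR_\omega$, fix $\psi\in\Psi^\ex$ and put $q=\lfloor\sqrt L\rfloor$. For $j\in J$ let $u_j$ be a point of $\cE$ nearest to $s_j$. By \eqref{sets} and \eqref{near}, on $\Omega_N$ we have $|u_j-s_j|\le2/D$, and each point of $\cE$ is within $3/D\le1/q$ of some $u_j$. Let $\psi_q$ be the $L$-Lipschitz function from Lemma \ref{lem3}. By Lemma \ref{lem1},
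\[
\sup_{h\in\R^J}|\tilde\beta_{\psi_q}(h)-\E\psi_q(h+W)|\le L\{d_{BL}(\tilde Z,Z)+\E\osc(Z,2/D)\}=o_\P(\lambda),
\]
where the expectation on the left is over $W$ only. Also $\varepsilon=q^{-\gamma}=o(\lambda)$. By (i) and by (ii) with $\delta=0$, the function $\psi_q$ is feasible with probability tending to one. Hence (ii) and bounded convergence give
\begin{equation}\label{value}
\int\tilde\beta_{\hat\psi^\ex}(-\delta)\,d\pi(\delta)\ge\int\E\psi(Z-\delta)\,d\pi(\delta)-o_\P(1).
\end{equation}

Now fix $\delta$. The pilot sample has $O(\sqrt N)$ observations, and the $\chi^2$-divergence of each under $P_{N,-\delta}$ from its law under $P$ is $O(1/N)$. So the total variation distance between the two laws of the pilot sample tends to zero. On the event $\Omega_N$, still defined by the function $g$ of $P$, the test is \eqref{extest}. By \eqref{near}, \eqref{shift}, $g\le0$ and the H\"older continuity of $\bar h$, we have on this event
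\[
\max\nolimits_{j\in J}\big|h_j^{P_{N,-\delta}}+\delta\big|=O(D^{-c})=o(1/L).
\]
Moreover, $\sqrt N\hat T$ is bounded in $P_{N,-\delta}$-probability. Lemma \ref{lem2} for the class $\cP_{K'}$ therefore gives
\[
\E_{P_{N,-\delta}}\phi_N^\ex\ge\E_P\tilde\beta_{\hat\psi^\ex}(-\delta)-o(1).
\]
Integrate with respect to $\pi$, use \eqref{value}, and take the supremum over $\psi$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Proposition \ref{prop1}.}
Let $\phi_N$ be uniformly valid and satisfy \eqref{DK}. Take $\mu_2=0$ and Gaussian errors such that $Z$ on $[0,1]$ is a Brownian motion plus an independent standard normal constant. Let $\Theta$ be the set of nonincreasing, nonnegative $\theta$ in the Sobolev space $W^{1,2}([0,1])$ with $\theta(0)=1$. It is a complete metric space, and all its elements give regular boundary points. By the Cameron--Martin theorem, $c_N(\theta)=\E_\theta\phi_NZ_N(0)$ is continuous on $\Theta$.

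The functions that are constant near $0$ are dense in $\Theta$, and for them $c_N(\theta)\to0$ by Lemmas \ref{lemrep} and \ref{lem4}. So for each $l$ the open set $\bigcup_{N\ge l}\{|c_N|<1/l\}$ is dense. The set $\{\theta(1/l)<1\}$ is open and dense as well. By Baire's theorem there is a $\theta$ with $\cE=\{0\}$ and $c_N(\theta)\to0$ along a subsequence.

Along a further subsequence, Lemma \ref{lemrep} gives a test $\psi\in\Psi^\ex$ with $\E\psi(Z)Z(0)=0$. It differs on a set of positive measure from $\ind\{y<-z\}\in\Psi^\ex$, which is the almost everywhere unique most powerful test against each $-\delta$. Its weighted power is therefore less than $\beta^\ex$. \hfill$\Box$

\subsection{Proofs of the results in Section \ref{sec4}}\label{secA5}

\noindent\textbf{Proof of Theorem \ref{thm3}.}
Let $P$ be as in \eqref{valid}, and let $\mathcal F$ be the event that the program is feasible. It depends only on the pilot sample. If $\phi_N^\IU=1$, then for all $j$
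\[
Y_j+z\tilde\sigma(s_j)\le r_N:=z\{\|\hat\sigma-\sigma\|+\|\tilde\sigma-\sigma\|+\osc(\sigma,2/D)\}.
\]
By \eqref{domcon} we thus have $\phi_N^\dom\le\hat\psi^\dom(Y)+Lr_N$ on $\mathcal F$, and $L\E r_N\to0$ uniformly. As in the proof of Theorem \ref{thm2}(a), it follows that $\E\phi_N^\dom\ind_{\mathcal F}\le\alpha\P(\mathcal F)+o(1)$.

On $\mathcal F^c$, rejection implies $Z_N(s)+z\hat\sigma(s)<0$ at a fixed $s\in\cE$ with $\sigma(s)\ge1/K$. By Lemma \ref{lem1}, this event differs by a uniformly negligible event from $\{Z_N'(s)+z\sigma(s)<0\}$. The latter is independent of $\mathcal F$ and has probability $\alpha+o(1)$. So $\E\phi_N^\dom\ind_{\mathcal F^c}\le\alpha\P(\mathcal F^c)+o(1)$, which proves uniform validity.

(a) The proof of Theorem \ref{thm2}(c) applies with $\psi\in\Psi^\dom$. The function $\psi_q$ satisfies \eqref{domcon} with probability tending to one by Lemma \ref{lem3}(iii), because $\max_j|\tilde\sigma(s_j)-\sigma(u_j)|=O_\P(D^{-c})=o_\P(\varepsilon)$.

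(b) We enlarge $A$ in the spirit of Berger (1989). Let $\varrho$ be the correlation function of $Z$. For $y\in C(\cE)$ put $w=y/\sigma+z$ and
\[
\Gamma_t(y)=\max_{s\in\cE}\{w(s)-\varrho(s,t)w(t)\},\qquad\Gamma(y)=\min_{t\in\cE}\Gamma_t(y).
\]
Since $p<\alpha$, not all correlations on $\cE$ equal $1$. So for every $t$ there is an $s$ with $\varrho(s,t)<1$, and $\eta=\Gamma(0)/2>0$ by compactness. The set $B=\{y:\Gamma(y)>\eta,\ \max w>0\}$ is open, contains $0$ and is disjoint from $A$.

Let $h(t)\ge0$ and $y=h+Z$. Then $\Gamma_t(y)$ is independent of $w(t)$, which is normal with variance $1$ and mean at least $z$. If $y\in A$, then $w(t)<0$. If in addition $\Gamma_t(y)>\eta$, then $\varrho(s,t)w(t)<-\eta$ for some $s$, and so $w(t)<-\eta$. With $a_0=\alpha-\Phi(-z-\eta)>0$ we obtain
\[
\P(y\in A)\le\alpha-a_0\P(\Gamma_t(y)>\eta)\le\alpha-a_0\P(y\in B).
\]
Thus $\ind_A+a_0\ind_B\in\Psi^\dom$. A centred Gaussian measure on $C(\cE)$ charges every neighbourhood of $0$, and the laws of $Z-\delta$ and $Z$ are equivalent. Hence $\P(Z-\delta\in B)>0$ for all $\delta$, and (b) follows from \eqref{IUpower}.

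(c) By Lemma \ref{lemrep}, such a test would give some $\psi\in\Psi^\ex\cap\Psi^\dom$. As $p<\alpha$, some correlation on $\cE$ is below $1$, and it is not $-1$ because $1\in H$. Lemma \ref{lem4} and the Cauchy--Schwarz inequality give, for $s\in\cE$, the contradiction
\[
0=\E\ind_A(Z)Z(s)+\E(\psi-\ind_A)(Z)Z(s)\le\sigma(s)\big(-zp+\sqrt{\alpha-p}\big)<0 .
\]
\hfill$\Box$

\medskip
\noindent\textbf{Proof of the statement in Example \ref{ex2}.}
Here $\cE=[0,1]$, $g\in\cR_\omega$, and $H$ consists of the functions $h_0+\langle a,\mu\rangle$, so $P$ is regular. The limit experiment consists in observing $(y_0,y)=(h_0,\mu)+(\xi_0,\xi)$. With the Euclidean norm $r=|\mu|$, the null hypothesis is $h_0+r\ge0$, and $A=\{y_0+|y|<-z\sqrt2\}$. Put
\[
B=\{y_0\le-2\delta/3,\ |y|^2\le d+\delta^2/18\}.
\]
At $(h_0,\mu)=(-\delta,0)$ we have $\P(A)\to0$ and $\P(B)\to1$ as $d\to\infty$, because $d^{1/4}\ll\delta\ll d^{1/2}$. By Theorem \ref{thm3}(a) and \eqref{IUpower}, it remains to show that $\ind_{A\cup B}\in\Psi$ for large $d$.

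Consider a null parameter, and rotate so that $\mu$ is $r$ times the first unit vector. Write $\xi=(\xi_1,\xi_\perp)$. Then $y_0+|y|\ge\xi_0+\xi_1+(|y|-y_1)$. If $d\ge64$, $|\xi_1|\le1$ and $d/2\le|\xi_\perp|^2\le2d$, then
\[
|y|-y_1\ge\frac{|\xi_\perp|^2}{2|y|}\ge\frac d{4(r+2\sqrt d)}\ge\frac1{1+r}.
\]
Thus $A$ is contained in $\{\xi_0+\xi_1<-z\sqrt2\}$, and it misses the part of this event on which the conditions above hold and $\xi_0+\xi_1\ge-z\sqrt2-1/(1+r)$. It follows that
\[
\P(A)\le\alpha-c_\alpha/(1+r),
\]
where $c_\alpha>0$ depends only on $\alpha$.

If $r\le\delta/3$, then $\P(B)\le\P(\xi_0\le-\delta/3)\le9/\delta^2$. If $r>\delta/3$, we use that $|y|^2$ has mean $d+r^2$ and variance $2d+4r^2$, and Chebyshev's inequality gives $\P(B)\le4(2d+4r^2)/r^4$. Since $d/\delta^3\to0$, in both cases $(1+r)\P(B)\to0$ uniformly. Hence $\P(A\cup B)\le\alpha$ on the whole null hypothesis for large $d$. \hfill$\Box$

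\end{document}
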